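\documentclass[aps,prd,preprint,nofootinbib,amssymb,amsmath]{revtex4}
\usepackage{slashed}
\begin{document}

\title{Leptonic tauon decay at two loops and the heavy\\ $U(1)_{L_\mu-L_\tau}$ gauge boson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The muon $g-2$ now agrees with the lattice-based standard model prediction. This has
renewed interest in a heavy $Z'$ in the gauged $U(1)_{L_\mu-L_\tau}$ model, for which muon
neutrino trident (MNT) scattering sets the standard limit $m_{Z'}/\tilde g>526$ GeV. We show
that leptonic tauon decay improves this limit. A ratio of the three leptonic Fermi constants
obeys a positive sum rule, so kinetic mixing and hidden matter cannot cancel the $Z'$
contribution. We calculate this ratio at two loops in closed form, which allows it to be used
for $\tilde g>1$. Together with $Z$-pole, MNT and $g-2$ data, it gives the 95\% limits
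$m_{Z'}/\tilde g>555$, 660, 750 and 855 GeV at $m_{Z'}=0.2$, 0.5, 1 and 2 TeV. The allowed
$Z'$ contribution to the muon $g-2$ shrinks by up to a factor of 2.6. A $Z'$ heavier than
300 GeV that supplies the present central value is excluded at more than $3\sigma$.
\end{abstract}

\maketitle

\noindent{\bf Introduction}

The final Fermilab measurement of the muon anomalous magnetic moment~\cite{Fermilab} and the
2025 standard model (SM) prediction~\cite{WP} differ by
$\Delta a_\mu=(39\pm64)\times10^{-11}$. Li, He, Cheek and Chu~\cite{LHCC} examined what this
means for the $U(1)_{L_\mu-L_\tau}$ model~\cite{model}. They concluded that a $Z'$ of several
hundred GeV can supply the central value and remain compatible with MNT scattering, and that a
muon collider would test it. Four-muon and three-muon searches at the LHC stop at 81
GeV~\cite{ATLAS}. Above that mass the accepted limit is the MNT bound
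$\tilde g/m_{Z'}<1.9\times10^{-3}\,{\rm GeV}^{-1}$~\cite{AGPY2}.

The $Z'$ also enhances $\tau\to\mu\nu\bar\nu$. Altmannshofer, Gori, Pospelov and
Yavin~\cite{AGPY1} calculated this effect at one loop, and it was included in the global fit of
Ref.~\cite{Buras}. The data at the time favored an enhancement at about $2\sigma$, a
preference that has largely disappeared since the Belle II measurement~\cite{BelleII,HFLAV}.
Ref.~\cite{Darme} recently noted that the tauon lifetime and MNT constraints are of the same
order at large mass. Tauon decay becomes most useful where the allowed coupling is of order
one or larger, and there a one-loop formula needs to be checked.

In this work we derive a sum rule that makes the tauon constraint independent of kinetic
mixing. We then calculate the $O(\tilde g^4)$ correction, which to our knowledge has not been
obtained before. Finally we combine the available data into a limit that is stronger than the
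MNT bound for $m_{Z'}\gtrsim150$ GeV.
\\

\noindent{\bf Muon $g-2$ and $U(1)_{L_\mu-L_\tau}$}

The three lepton generations have charges $(q_e,q_\mu,q_\tau)=(0,1,-1)$, and
\begin{equation}
{\cal L}_{\rm int}=-\tilde g\,Z'_\alpha\sum_i q_i
\left(\bar\ell_i\gamma^\alpha\ell_i+\bar\nu_i\gamma^\alpha P_L\nu_i\right).
\end{equation}
We consider $m_{Z'}\ge100$ GeV and write
\begin{equation}
C=\frac{\tilde g^2}{m_{Z'}^2},\qquad u=\frac{m_W^2}{m_{Z'}^2},\qquad
\lambda=\frac{\tilde g^2}{16\pi^2},\qquad L(u)=\frac{\ln(1/u)}{1-u}.
\end{equation}
At one loop $\Delta a_\mu^{Z'}=m_\mu^2C/12\pi^2$~\cite{Baek}. The measurement therefore
corresponds to $C=(4.14\pm6.79)\times10^{-6}\,{\rm GeV}^{-2}$~\cite{LHCC}.
\\

\noindent{\bf Muon $g-2$ and MNT}

The ratio of the MNT cross section to its SM value is~\cite{AGPY1,AGPY2}
\begin{equation}
R=\frac{(1+4s_W^2+2v^2C)^2+1}{(1+4s_W^2)^2+1},
\label{eq:R}
\end{equation}
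where $v=246.2$ GeV and $s_W^2=0.231$. The CHARM-II, CCFR and NuTeV results~\cite{trident}
average to $R=0.93\pm0.25$~\cite{LHCC}. CCFR alone gives $R=0.82\pm0.28$, which is more
restrictive because it fluctuates low.

All our limits are set by $\Delta\chi^2=3.84$ relative to the minimum over $C\ge0$. For CCFR
this prescription gives
\begin{equation}
C<3.6\times10^{-6}\,{\rm GeV}^{-2},
\label{eq:CCFR}
\end{equation}
which reproduces the usual limit $m_{Z'}/\tilde g>526$ GeV.\footnote{The value 750 GeV
obtained in Ref.~\cite{AGPY1} used an early NuTeV result that the final NuTeV analysis
superseded.} This is the bound to be improved.
\\

\noindent{\bf A sum rule for leptonic decays}

Let $G_{ij}$ be the Fermi constant extracted from $\ell_i\to\ell_j\nu\bar\nu$ after the usual
phase-space and QED corrections, and define
\begin{equation}
\Sigma=\frac{G_{\tau\mu}^2}{G_{\tau e}\,G_{\mu e}}-1 .
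\end{equation}
Let $D(Q^2)$ be the transverse Euclidean propagator of the field $\tilde gZ'$. It may include
kinetic mixing with hypercharge, mixing with other bosons that couple universally to the
leptons, and loops of hidden particles. Lepton loops are left to the next section. We show
that at one loop
\begin{equation}
\Sigma=\frac{3}{4\pi^2}\int_0^\infty dQ^2\,\frac{m_W^2}{Q^2+m_W^2}\,D(Q^2).
\label{eq:sumrule}
\end{equation}

We set the lepton masses and external momenta to zero, which neglects relative terms of order
$m_\tau^2/m_W^2$. A one-loop diagram has at most two $Z'$ vertices on the two lepton lines.
The operator for $(j,i)$ is the Hermitian conjugate of that for $(i,j)$, and its coefficient
is real. Hence
\begin{equation}
G_{ij}/G_0=1+c_0+c_1(q_i+q_j)+c_2\,q_iq_j+c_3(q_i^2+q_j^2),
\end{equation}
where $G_0$ is the tree-level value and the $c_n$ do not depend on flavor. In the $c_3$ term
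the $Z'$ starts and ends on the same line. Since $\nu_i$ and $\ell_i$ have the same charge,
the vertex and wave-function corrections cancel at zero momentum by the Ward identity, so
$c_3=0$. Inserting the charges, $c_0$ and $c_1$ drop out and $\Sigma=-2c_2$.

To find $c_2$ we use a notation that also serves at two loops. A massless Euclidean fermion
line that absorbs $n$ Abelian bosons with $\sum_rk_r=0$ contributes
\begin{equation}
\Gamma_n(k)=\sum_{\rm orderings}\gamma^{\mu_n}\frac{1}{\slashed p_{n-1}}\cdots
\gamma^{\mu_2}\frac{1}{\slashed p_1}\gamma^{\mu_1},
\end{equation}
where $p_r$ is the sum of the first $r$ absorbed momenta. The factors of $i$ on the two lines
multiply to $-1$ for every $n$. With $\int_k=\int d^4k/(2\pi)^4$, the exchange of $n$ bosons
with propagator ${\cal D}$ between two left-handed lines gives
\begin{equation}
A_n\,\gamma^\sigma P_L\otimes\gamma_\sigma P_L=\frac1{n!}\int_{k_1\ldots k_{n-1}}
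\prod_{r=1}^n{\cal D}(k_r^2)\;\Gamma_n(k)P_L\otimes\Gamma_n(-k)P_L ,
\label{eq:An}
\end{equation}
normalized so that $A_1={\cal D}(0)$. Longitudinal parts drop out by current conservation. The
isospin matrices of a single $W$ factor out, so we may put
\begin{equation}
{\cal D}=D_W+q_iq_jD,\qquad D_W=\frac1{k^2+m_W^2},
\end{equation}
keep the terms linear in $D_W$, and divide by $D_W(0)$.

For $n=2$,
$\Gamma_2=(\gamma^\nu\slashed k\gamma^\mu-\gamma^\mu\slashed k\gamma^\nu)/k^2
=\pm2\epsilon^{\mu\nu\rho\sigma}k_\rho\gamma_\sigma\gamma_5/k^2$. The angular average of
$\Gamma_2(k)\otimes\Gamma_2(-k)$ is $-(6/k^2)\gamma^\sigma\gamma_5\otimes\gamma_\sigma\gamma_5$.
Thus
\begin{equation}
A_2=-3\int_k\frac{{\cal D}^2}{k^2},\qquad c_2=-6m_W^2\int_k\frac{D_WD}{k^2},
\label{eq:A2}
\end{equation}
which proves eq.~(\ref{eq:sumrule}). For $D=\tilde g^2/(Q^2+m_{Z'}^2)$ we recover the result
of Ref.~\cite{AGPY1}, $\Sigma=3m_W^2CL(u)/4\pi^2$.

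This value is a minimum. Write the K\"all\'en--Lehmann representation
$D=\int d\rho(\sigma)/(Q^2+\sigma)$ with $d\rho\ge0$, and define $C=D(0)$ and
$M^{-2}=-D'(0)/C$. Then $D/C$ is the average of $1/(1+Q^2/\sigma)$ over the probability
measure $d\rho/(C\sigma)$, and $M^{-2}$ is the average of $1/\sigma$. Jensen's inequality
gives $D\ge C/(1+Q^2/M^2)$, so for any hidden spectrum
\begin{equation}
\Sigma\ \ge\ \frac{3m_W^2}{4\pi^2}\,C\,L(m_W^2/M^2).
\label{eq:ineq}
\end{equation}
Equality holds for a single narrow $Z'$.

For kinetic mixing $\epsilon$ with hypercharge the statement is explicit. Integrating out the
SM neutral bosons gives, in terms of Lagrangian parameters,
\begin{equation}
\frac{\tilde g^2}{D}=Q^2+m_{Z'}^2-\epsilon^2Q^4
\left(\frac{c_W^2}{Q^2}+\frac{s_W^2}{Q^2+m_Z^2}\right).
\end{equation}
Mixing leaves $C$ unchanged and increases $D$ at every $Q^2>0$. It can therefore only increase
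$\Sigma$. In contrast, the MNT amplitude and the individual $G_{ij}$ contain terms linear in
$\epsilon$, which can have either sign.
\\

\noindent{\bf Tauon decay at two loops}

We now take $\epsilon=0$, so that $G_{\tau e}=G_{\mu e}$, and include all $O(\tilde g^4)$
diagrams built from the $Z'$, the leptons and one $W$. The result is
\begin{equation}
\boxed{\ \Sigma=\frac{3m_W^2}{4\pi^2}\,C\left[(1+3\lambda)L(u)
+\lambda\left(\frac{23}{3}-\frac{4\pi^2}{9}\right)\right].\ }
\label{eq:main}
\end{equation}
The bracket omits terms of order $\lambda^2$, and of order $\lambda u$ times logarithms. The
latter are negligible at every allowed point, because
$\lambda u=Cm_W^2/16\pi^2<2\times10^{-4}$.

Diagrams in which no $Z'$ connects the two lines cancel by the Ward identity. Three classes
remain: three-boson exchange, a $Z'$ loop on one line of the box, and a lepton loop in the $Z'$
propagator. We call their contributions to the bracket $B_1$, $B_2$ and $B_3$, and measure
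momenta in units of $m_{Z'}$.

\emph{Three-boson exchange.} Define $X_{cba}=\gamma^{\mu_c}\slashed k_c\gamma^{\mu_b}\slashed
k_a\gamma^{\mu_a}$, so that $\Gamma_3=-\sum X_{cba}/(k_a^2k_c^2)$, summed over permutations.
Each ordering appears together with its reverse. Hence $\Gamma_3$ is proportional to a single
$\gamma$ matrix, and after angular averaging
$\Gamma_3\otimes\Gamma_3\to\frac1{16}{\rm tr}(\Gamma_3\Gamma_3)\,\gamma^\sigma\otimes\gamma_\sigma$.
The integrals converge, so the algebra is four-dimensional. The required traces are
\begin{eqnarray}
&&\tfrac14{\rm tr}(X_{cba}X_{abc})=64k_a^2k_c^2,\qquad
\tfrac14{\rm tr}(X_{cba}X_{cba})=16(k_a\!\cdot\!k_c)^2,\nonumber\\
&&\tfrac14{\rm tr}(X_{cba}X_{cab})=\tfrac14{\rm tr}(X_{cba}X_{bac})=16k_c^2\,k_a\!\cdot\!k_b .
\end{eqnarray}
Let $\theta_{ac}$ be the angle between $k_a$ and $k_c$. The twelve products with the same
middle vertex sum to $\sum_{a<c}(128+32\cos^2\theta_{ac})/(k_a^2k_c^2)$. The other twenty-four
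sum to $-64\sum_{a<c}1/(k_a^2k_c^2)$, by $2\sum_{a<b}k_a\cdot k_b=-\sum_ak_a^2$.
Eq.~(\ref{eq:An}) becomes
\begin{equation}
A_3=4\int_{k_1k_2}\frac{2+\cos^2\theta_{12}}{k_1^2k_2^2}\,
{\cal D}(k_1^2){\cal D}(k_2^2){\cal D}(k_3^2).
\label{eq:A3}
\end{equation}

Put $(x,y,z)=(k_1^2,k_2^2,k_3^2)$ and let $\langle\cdot\rangle$ denote the average over
$\theta=\theta_{12}$. Letting the $W$ carry each momentum in turn gives
$B_1=\frac23\lambda(2I_1+I_2)$, where
\begin{eqnarray}
I_1&=&\int_0^\infty\frac{dx\,J(x)}{x+u},\qquad
J(x)=\int_0^\infty\frac{dy}{y+1}\left\langle\frac{2+\cos^2\theta}{z+1}\right\rangle,\nonumber\\
I_2&=&\int_0^\infty\!\!\int_0^\infty\frac{dx\,dy}{(x+1)(y+1)}
\left\langle\frac{2+\cos^2\theta}{z+u}\right\rangle .
\end{eqnarray}
In $I_2$ we may set $u=0$. The Chebyshev expansion of $1/z$ gives
$\langle(2+\cos^2\theta)/z\rangle=(9+y/x)/4x$ for $y<x$. Therefore
\begin{equation}
I_2=\frac12\int_0^\infty\frac{dx}{x(1+x)}\left[9\ln(1+x)+1-\frac{\ln(1+x)}{x}\right]
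=\frac{5\pi^2}{6}-\frac12 .
\end{equation}

Write $J=2J_0+J_2$, where $J_2$ is the $\cos^2\theta$ term. The function $J_0$ is a difference
of two one-loop bubbles. Using $2k_1\cdot k_2=(z+1)-(x+y+1)$,
\begin{equation}
4xJ_2=\int_0^\infty\frac{dy}{y(y+1)}
\left[(x+y+1)^2\left\langle\frac1{z+1}\right\rangle-(x+y+1)\right].
\end{equation}
Partial fractions in $y$ reduce this to the same bubbles and a mass derivative of one of them.
With $\beta=\sqrt{1+4/x}$ and $b=\beta\ln[(\beta+1)/(\beta-1)]$,
\begin{equation}
J_0=b-\frac{1+x}{x}\ln(1+x),\qquad
4xJ_2=2+x-x^2b+\frac{(1+x)(x^2+x-2)}{x}\ln(1+x).
\end{equation}
For $u\to0$, $I_1$ equals $\int_u^\infty J\,dx/x$ up to vanishing terms. The substitution
$x=(1-r)^2/r$ gives $b=-(1+r)\ln r/(1-r)$, and
\begin{equation}
\int_u^\infty\frac{dx}{x}J_0=\ln\frac1u+3-\frac{\pi^2}{6},\qquad
\int_u^\infty\frac{dx}{x}J_2=\frac14\ln\frac1u+\frac{\pi^2}{12}-\frac38 .
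\end{equation}
Thus $I_1=\frac94\ln(1/u)+\frac{45}{8}-\frac{\pi^2}{4}$, and
\begin{equation}
B_1=\lambda\left(3\ln\frac1u+\frac{43}{6}+\frac{2\pi^2}{9}\right).
\label{eq:B1}
\end{equation}

\emph{A loop on one line.} Let $Q$ be the box momentum, $k$ the momentum of the additional
$Z'$, and $p=k+Q$. Only the part of the corrected line proportional to $\Gamma_2(Q)$ survives
contraction with the other line. Projecting onto it multiplies $\Gamma_2$ by $1+\int_kD(k^2)F$,
where
\begin{equation}
F=-\frac{2\,p\!\cdot\!Q}{Q^2p^2}
+\frac43\,\frac{Q^2\,k\!\cdot\!p+2(k\!\cdot\!Q)(p\!\cdot\!Q)}{Q^2k^2p^2}
+\frac23\,\frac{k^2\,p\!\cdot\!Q+2(k\!\cdot\!Q)(k\!\cdot\!p)}{k^4p^2}-\frac1{k^2}.
\end{equation}
The four terms come from the internal self-energy, the two vertex corrections, the loop
spanning both vertices, and the external legs. For $Q^2=1$, $k^2=t$ and $T=\max(1,t)$, the
angular averages of $1/p^2$, $k\cdot Q/p^2$ and $(k\cdot Q)^2/p^2$ are $1/T$, $-t/2T^2$ and
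$t(1+t/T^2)/4T$. Hence $\langle F\rangle=-w(k^2/Q^2)/Q^2$, with
\begin{equation}
w(t)=\frac{8-5t}{3}\quad(t<1),\qquad w(t)=\frac{4t-1}{3t^3}\quad(t>1).
\end{equation}
This is the kernel of the one-loop Bjorken sum rule~\cite{BK}, whose connection with box
diagrams is known from $\beta$ decay~\cite{MS}. Adding both lines and taking $u\to0$,
\begin{eqnarray}
B_2&=&-2\lambda\int_0^\infty\frac{dx}{(x+u)(x+1)}\int_0^\infty dt\,w(t)\frac{tx}{1+tx}\nonumber\\
&\to&-2\lambda\int_0^\infty dt\,w(t)\frac{t\ln t}{t-1}
=\lambda\left(\frac12-\frac{2\pi^2}{3}\right).
\label{eq:B2}
\end{eqnarray}
The regions $t<1$ and $t>1$ contribute $\pi^2/6-7/12$ and $\pi^2/6+1/3$ to the last integral.

\emph{The lepton loop.} The leptons carrying $L_\mu-L_\tau$ are equivalent to three Dirac
fermions. We define $C=D(0)$, define $m_{Z'}$ by ${\rm Re}\,D^{-1}(-m_{Z'}^2)=0$, and set
$\tilde g^2=Cm_{Z'}^2$. Then $D=C/[1+x(1-4\lambda\ln x)]$ with $x=Q^2/m_{Z'}^2$, and
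\begin{equation}
B_3=4\lambda\int_0^\infty\frac{dx\;x\ln x}{(x+u)(1+x)^2}\ \to\
4\lambda\int_0^\infty\frac{dx\,\ln x}{(1+x)^2}=0 .
\end{equation}
The sum $L+B_1+B_2+B_3$ is the bracket in eq.~(\ref{eq:main}).

At this order the symmetry-breaking scalar enters only through $D$. We omit it. By
eq.~(\ref{eq:ineq}) this is conservative when the scalar's mass shift is absorbed into $M$.

The two-loop kernels can be checked in the opposite limit, $\ell=\ln u\gg1$, without the lepton
loop. There the $Z'$ acts as an Abelian gluon. At large $x$,
$J\to(\frac94\ln x+\frac{21}{8})/x$. Up to constants, $uI_1=\frac98\ell^2+\frac{21}{8}\ell$
and $uI_2=\frac94\ell^2$, while $\int w\,dt=3$. The $\ell^2$ terms exponentiate, and for
charges $q$ and $q'$ we obtain
\begin{equation}
\ln\frac{G}{G_0}=\left[-6qq'\lambda+21(qq')^2\lambda^2+18qq'(q^2+q'^2)\lambda^2\right]\ell .
\label{eq:check}
\end{equation}
The coefficient of $\ell$ must be $-\gamma/2$, where $\gamma$ is the anomalous dimension of the
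current--current operator. The known QCD result~\cite{ADM}, written in terms of the eigenvalue
$\kappa$ of $T^a\otimes T^a$, is
\begin{equation}
\gamma=12\kappa\,\frac{\alpha_s}{4\pi}
+\kappa\left(-42\kappa-72C_F+\frac{89}{3}C_A+\frac43n_f\right)
\left(\frac{\alpha_s}{4\pi}\right)^2 .
\end{equation}
Setting $C_A=n_f=0$, $\kappa=qq'$, $C_F=(q^2+q'^2)/2$ and $\alpha_s/4\pi=\lambda$ reproduces
all three terms of eq.~(\ref{eq:check}).
\\

\noindent{\bf Limits on a heavy $Z'$}

The HFLAV averages~\cite{HFLAV}, usually quoted as $g_\tau/g_\mu$, $g_\mu/g_e$ and
$g_\tau/g_e$, are
\begin{equation}
\frac{G_{\tau e}}{G_{\mu e}}=1.0016(14),\qquad
\frac{G_{\tau\mu}}{G_{\tau e}}=1.0002(11),\qquad
\frac{G_{\tau\mu}}{G_{\mu e}}=1.0018(14).
\end{equation}
The third ratio is the product of the first two, so the errors fix the correlation of the first
two at $-0.39$. This gives $\Sigma=(2.0\pm2.1)\times10^{-3}$. With
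$3m_W^2/4\pi^2=491\,{\rm GeV}^2$, eq.~(\ref{eq:ineq}) implies
\begin{equation}
C<\frac{1.24\times10^{-5}\,{\rm GeV}^{-2}}{L(m_W^2/M^2)} .
\label{eq:general}
\end{equation}
This one-loop limit holds for any kinetic mixing and any $Z'$ branching ratios, and it uses no
neutrino scattering data. It is stronger than eq.~(\ref{eq:CCFR}) for $M>430$ GeV.

For $\epsilon=0$ we can also impose $G_{\tau e}=G_{\mu e}$. The correlated fit then
gives\footnote{The updated SM ratio
$B(\tau\to\mu\nu\bar\nu)/B(\tau\to e\nu\bar\nu)=0.9727788(29)$~\cite{HLU} would lower $\Sigma$
by $2\times10^{-4}$ and tighten our limits by a few per cent. We keep the HFLAV values.}
\begin{equation}
\Sigma=(1.4\pm2.0)\times10^{-3}.
\label{eq:Sexp}
\end{equation}

The $Z'$ loop also multiplies the $Z$ widths to $\mu$, $\tau$, $\nu_\mu$ and $\nu_\tau$ pairs
by $1+\delta_Z$. Here $\delta_Z=2\lambda K(\xi)$ with $\xi=m_Z^2/m_{Z'}^2$,
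and~\cite{CM,AGPY1,Buras}
\begin{equation}
K(\xi)=-\frac{2(1+\xi)^2}{\xi^2}\left[{\rm Li}_2(-\xi)+\ln\xi\,\ln(1+\xi)\right]
-\frac72-\frac2\xi+\left(3+\frac2\xi\right)\ln\xi .
\end{equation}
For small $\xi$, $K\simeq\frac23\xi(\frac{11}{6}-\ln\xi)$. Ref.~\cite{DeDey} reports much
stronger exclusions, which extend to arbitrarily heavy $Z'$ bosons. They rest on a $Z$ vertex
correction that tends to a nonzero constant, and a Higgs width correction that grows, as
$m_{Z'}\to\infty$. The Ward identity requires $K(0)=0$, and both corrections must
decouple~\cite{AC}, so we do not use those exclusions.

The four affected channels make up 20.1\% of the $Z$ width. The relative shifts of
$(\sigma^0_{\rm had},R_\mu,R_\tau)$ are therefore $-(0.403,1,1)\,\delta_Z$. The measured values
are $41.480(33)$ nb, $20.785(33)$ and $20.764(45)$~\cite{LEP,JJ}. We use the LEP correlations
$0.13$, $0.09$ and $0.07$ for the pairs $(\sigma^0_{\rm had},R_\mu)$,
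$(\sigma^0_{\rm had},R_\tau)$ and $(R_\mu,R_\tau)$. The SM values for $\alpha_s=0.1184$ are
$41.490$ nb, $20.752$ and $20.799$~\cite{Dubovyk}. Least squares gives
\begin{equation}
\delta_Z=(-0.2\pm1.2)\times10^{-3}.
\label{eq:Zexp}
\end{equation}
Including an uncertainty of $0.0009$ in $\alpha_s$ does not change these digits.

With $C$ in units of $10^{-6}\,{\rm GeV}^{-2}$, the combined fit is
\begin{equation}
\chi^2=\left(\frac{\Sigma-0.0014}{0.0020}\right)^2+\left(\frac{\delta_Z+0.0002}{0.0012}\right)^2
+\left(\frac{R-0.93}{0.25}\right)^2+\left(\frac{C-4.14}{6.79}\right)^2,
\end{equation}
where $\Sigma$ and $R$ are given by eqs.~(\ref{eq:main}) and (\ref{eq:R}). For example, at
$m_{Z'}=1$ TeV the minimum is $\chi^2=0.64$, near $C=0.4$. At $C=1.78$ the four pulls are
$1.61$, $0.86$, $1.03$ and $-0.35$, and $\chi^2$ has risen by $3.84$. The results are collected
in Table~\ref{tab}.

\begin{table}[t]
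\caption{95\% limits for $\epsilon=0$. The last column is $\Delta\chi^2$ for a $Z'$ that
supplies $\Delta a_\mu=39\times10^{-11}$. It is omitted at 2 TeV, where this would require
$\tilde g>4$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$m_{Z'}$ & $L$ & $K/\xi$ & $C_{\max}$ & $(m_{Z'}/\tilde g)_{\min}$ & $\tilde g_{\max}$ &
$\Delta a^{Z'}_{\mu,\max}$ & $\Delta\chi^2$\\
(GeV) & & & ($10^{-6}\,{\rm GeV}^{-2}$) & (GeV) & & ($10^{-11}$) & \\ \hline
100  & 1.23 & 1.20 & 3.9 & 505 & 0.20 & 37 & 4.4\\
150  & 1.75 & 1.77 & 3.6 & 530 & 0.28 & 34 & 5.6\\
200  & 2.17 & 2.18 & 3.2 & 555 & 0.36 & 31 & 7.0\\
300  & 2.84 & 2.76 & 2.8 & 600 & 0.50 & 26 & 10.1\\
500  & 3.75 & 3.47 & 2.3 & 660 & 0.76 & 22 & 16\\
1000 & 5.08 & 4.41 & 1.8 & 750 & 1.33 & 17 & 32\\
2000 & 6.44 & 5.34 & 1.4 & 855 & 2.33 & 13 & --\\ \hline
CCFR alone & & & 3.6 & 526 & & 34 &
\end{tabular}
\end{ruledtabular}
\end{table}

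The limit on $C$ improves on CCFR by factors of 1.6, 2.0 and 2.6 at 0.5, 1 and 2 TeV. Most of
the gain comes from the logarithm in the one-loop term, together with the present tauon data.
The two-loop term is positive and raises $\Sigma$ at the limit by 4\% at 1 TeV and 12\% at 2
TeV. The expansion is thus still well behaved at $\tilde g\simeq2$. Below about 150 GeV we do
not improve on CCFR.

The central value of $\Delta a_\mu$, which Ref.~\cite{LHCC} used as its benchmark, lies above
the limit at every mass in the table. It is excluded at $3.2\sigma$ at 300 GeV and at $4\sigma$
at 500 GeV. The model itself remains viable, since $\Delta a_\mu$ is compatible with zero.

We have not calculated the three-loop terms or the electroweak corrections to
eq.~(\ref{eq:main}). We estimate each at a few per cent or less over the range of the table.
The other three observables are taken at leading order. Changing their $Z'$ contributions by
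10\% moves the 2 TeV limit by less than 2\%.
\\

\noindent{\bf The tauon and electron $g-2$}

At one loop $\Delta a_\tau^{Z'}=(m_\tau^2/m_\mu^2)\Delta a_\mu^{Z'}$. Table~\ref{tab} then gives
$\Delta a_\tau^{Z'}<9\times10^{-8}$ at 200 GeV and $5\times10^{-8}$ at 1 TeV, far below present
sensitivity. The electron is neutral under $L_\mu-L_\tau$ and receives no one-loop contribution
for $\epsilon=0$.
\\

\noindent{\bf Muon collider signatures}

Ref.~\cite{LHCC} proposed to test the heavy $Z'$ through the rate of
$\mu\bar\mu\to\tau\bar\tau$. That rate returns to its SM value on a line in parameter space,
part of which survives our limits. The angular distribution, used in Ref.~\cite{HQR}, covers
this line.

For $s\gg m_Z^2$ the tree-level helicity amplitudes, in units of $e^2/s$, are $h_{ij}+\zeta$,
where
\begin{equation}
h_{LL}=1.41,\quad h_{RR}=1.30,\quad h_{LR}=h_{RL}=0.65,\quad
\zeta=-\frac{\tilde g^2}{e^2}\,\frac{s}{s-m_{Z'}^2+im_{Z'}\Gamma_{Z'}} .
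\end{equation}
The total rate is proportional to the sum of the four $|h_{ij}+\zeta|^2$. In the
forward--backward difference the two mixed-helicity terms enter with a minus sign, so
$|\zeta|^2$ cancels:
\begin{equation}
\Delta\sigma=\frac{\pi\alpha^2}{3s}\left(8.0\,{\rm Re}\,\zeta+4|\zeta|^2\right),\qquad
\Delta(\sigma_F-\sigma_B)=\frac{\pi\alpha^2}{4s}\,2.8\,{\rm Re}\,\zeta .
\end{equation}
The two shifts vanish together only for $\zeta=0$. The rate alone is blind at
$\zeta\simeq-2$, which means $\tilde g\simeq0.44$ for $m_{Z'}^2\ll s$. Our limits allow this
coupling for $m_{Z'}\gtrsim260$ GeV. There the asymmetry changes from $+0.47$ to $-0.47$.
\\

\noindent{\bf Conclusion}

The ratio $G_{\tau\mu}^2/(G_{\tau e}G_{\mu e})$ measures a positive integral of the
$L_\mu-L_\tau$ gauge propagator. It gives a limit that kinetic mixing and hidden matter cannot
weaken, and this limit alone is stronger than the MNT bound above 430 GeV. We have calculated
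the ratio at two loops and checked the kernels against the known two-loop anomalous dimension
of the current--current operator.

For vanishing kinetic mixing, the combined data improve on the MNT bound from about 150 GeV to
2 TeV, where $m_{Z'}/\tilde g>855$ GeV. A $Z'$ in this range cannot supply the central value of
$\Delta a_\mu$ at the 95\% level. Better measurements of the tauon lifetime and leptonic
branching ratios will tighten these limits directly through eq.~(\ref{eq:main}).

\end{document}
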